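\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular set of the 2-D Ericksen-Leslie system]{Finiteness of the singular set and energy identity for the 2-D Ericksen-Leslie system}
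\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global weak solution of the Ericksen-Leslie system in $\R^2$, with Leslie stress and arbitrary positive Frank constants, has only finitely many singular points in space-time. At a singular time the kinetic energy is continuous, and the elastic energy that is lost is a finite sum of bubble energies. The main step is a bound for the velocity in $L^q_tL^\infty_x$, $q<2$, which remains valid through the singular times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ericksen-Leslie system}

A planar nematic flow is described by a velocity $v:\R^2\to\R^2$, a pressure $p$ and a director $n:\R^2\to\BS^2$. With the conventions of Wang and Wang \cite{WW}, they satisfy
\begin{equation}\label{EL}
\left\{\begin{array}{l}
v_t+v\cdot\nabla v=-\nabla p+\frac{\gamma}{Re}\Delta v+\frac{1-\gamma}{Re}\nabla\cdot(\sigma^L+\sigma^E),\\[2pt]
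\nabla\cdot v=0,\\[2pt]
n\times(h-\gamma_1\mathbf N-\gamma_2\mathbf D\cdot n)=0.
\end{array}\right.
\end{equation}
Here $Re>0$ and $\gamma\in(0,1)$. The matrices $\mathbf D$ and $\mathbf\Omega$ are the symmetric and antisymmetric parts of the velocity gradient, extended by zero to size $3\times3$, and $\mathbf N=n_t+v\cdot\nabla n+\mathbf\Omega\cdot n$. Only the horizontal components of the first equation are imposed. The Leslie and Ericksen stresses are
\begin{gather*}
\sigma^L=\alpha_1(nn:\mathbf D)nn+\alpha_2n\mathbf N+\alpha_3\mathbf Nn+\alpha_4\mathbf D+\alpha_5nn\cdot\mathbf D+\alpha_6\mathbf D\cdot nn,\\
\sigma^E=-\frac{\partial W}{\partial(\nabla n)}\cdot(\nabla n)^T,
\end{gather*}
and $h=-\delta W/\delta n$. For Frank constants $k_1,k_2,k_3>0$ and $a=\min k_i$, the Oseen-Frank density is
\[
W(n,\nabla n)=a|\nabla n|^2+(k_1-a)(\dv n)^2+(k_2-a)|n\times\curl n|^2+(k_3-a)(n\cdot\curl n)^2 .
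\]
This fixes the coefficient of the saddle-splay term, which affects only the pressure. We put $\beta_1=\alpha_1+\gamma_2^2/\gamma_1$, $\beta_2=\alpha_4$, $\beta_3=\alpha_5+\alpha_6-\gamma_2^2/\gamma_1$, and assume the planar dissipation conditions of \cite{WW}:
\begin{equation}\label{coef}
\begin{gathered}
\gamma_1=\alpha_3-\alpha_2>0,\qquad\gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3,\\
\beta_2\ge0,\qquad\min\{\beta_1,0\}+2\beta_2+\beta_3\ge0 .
\end{gathered}
\end{equation}
With $\varrho=Re/(1-\gamma)$, we write
\[
E(n)=\int_{\R^2}W(n,\nabla n)\,dx,\qquad e(v,n)=\frac\varrho2|v|^2+W(n,\nabla n).
\]

\subsection{Main results}

For the simplified system, which has no Leslie stress and one elastic constant, global weak solutions in two dimensions were found by Lin, Lin and Wang \cite{LLW} and by Hong \cite{Ho}. Hong and Xin \cite{HX} allowed unequal Frank constants, and Huang, Lin and Wang \cite{HLW} allowed the Leslie stress. Both features are present in the following result, which is our starting point. Let $b\in\BS^2$ and $H^1_b=\{n:\ n-b\in H^1(\R^2),\ |n|=1\}$.

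\begin{thmA}[{\cite[Theorem 1.2 and Section 4.2]{WW}}]
Assume \eqref{coef}, and let $v_0\in L^2$, $\dv v_0=0$, $n_0\in H^1_b$. There are a global weak solution of \eqref{EL} with these data, a constant $\epsilon_*>0$, and times $0=T_0<T_1<\dots<T_L<T_{L+1}=\infty$ with the following properties.

{\rm(a)} On each $(T_l,T_{l+1})$, the pair $(v,n-b)$ is smooth in time with values in every $H^k$. At $T_l$ it is right continuous in $L^2\times H^1$ and, for $l\ge1$, weakly left continuous.

{\rm(b)} For $1\le l\le L$ and all $R>0$, $\ \limsup_{t\uparrow T_l}\sup_x\int_{B_R(x)}(|v|^2+|\nabla n|^2)\ge\epsilon_*$.

{\rm(c)} On a short interval starting at $T_l$, the solution is a limit of smooth solutions for which $(v,\nabla n)$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$.
\end{thmA}

The construction in (c) starts from any smooth approximation of $(v,n)(T_l)$ in $L^2\times H^1_b$. We use mollification, followed by projection to $\BS^2$. By the uniqueness theorem of \cite{WWZ} (see also \cite{LTX}), this choice does not affect the solution.

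All these works bound the number of singular \emph{times}, but not the size of the singular set at such a time. For the harmonic map flow that set is finite \cite{St}, and the lost energy is accounted for by bubbles \cite{Q,DT,LW1}. Lin and Wang \cite[Section 2.4]{LW2} asked whether the liquid crystal flow also has finitely many singularities. To our knowledge this has remained open even for the simplified system. For equal Frank constants, one bubble is extracted at each singular time in \cite{LLW,HLW}. For the simplified system in a bounded domain, Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ} constructed solutions that blow up at any prescribed finite set.

We settle the question in $\R^2$ for the full system. A \emph{bubble} is a nonconstant smooth map $\omega:\R^2\to\BS^2$ with $E(\omega)<\infty$ and $\omega\times h(\omega)=0$. Let $E_*$ be the infimum of the energies of bubbles. It is positive by Lemma \ref{eps} below.

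\begin{theorem}\label{main}
Let $(v,n)$ be the solution of Theorem A and $E_0=\int e(v_0,n_0)\,dx$. There is a finite set $\mathcal S\subset\R^2\times\{T_1,\dots,T_L\}$, containing a point at each of these times, such that the following hold.

{\rm(i)} The functions $v,n$ and all their spatial derivatives are continuous on $(\R^2\times(0,\infty))\setminus\mathcal S$.

{\rm(ii)} $v\in C([0,\infty);L^2)$. For $1\le q<2$ and every bounded interval $I\subset[0,\infty)$,
\[
\|v\|_{L^q(I;L^\infty)}\le C|I|^{\frac1q-\frac12},
\]
where $C$ depends only on $q$, $E_0$ and the coefficients.

{\rm(iii)} Let $x_1,\dots,x_k$ be the points of $\mathcal S$ at time $T=T_l$. To each $x_i$ there corresponds a finite nonempty family of bubbles $\omega_{ij}$ such that
\[
W(n,\nabla n)(t)\,dx\ \rightharpoonup\ W(n,\nabla n)(T)\,dx+\sum_{i}\sum_jE(\omega_{ij})\,\delta_{x_i}\qquad\text{as }t\uparrow T,
\]
when tested against bounded continuous functions.

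{\rm(iv)} $\#\mathcal S\le E_0/E_*$, and $\mathcal S$ is empty if $E_0\le E_*$.
\end{theorem}

The obstacle is the transport term $\int Wv\cdot\nabla\varphi$ in the local energy law. The energy bounds give only $W\in L^\infty_tL^1_x$ and $v\in L^2_tH^1_x$, so this term is out of reach by a logarithm. They do not prevent a very small bubble from travelling an infinite distance in finite time. We remove this possibility by showing that the dissipation cannot accumulate at high frequencies. Let $P_\rho$ be the Fourier projection onto $\{|\xi|\le1/\rho\}$.

\begin{theorem}\label{freq}
Assume \eqref{coef}. For every $E_0$ there are $C,\beta>0$ such that every smooth solution on $\R^2\times[0,1]$ with energy at most $E_0$ satisfies
\[
\int_0^1\big\|(1-P_\rho)\big(\nabla v,\ n\times(h\times n)\big)\big\|_{L^2}\,dt\le C\exp(-|\log\rho|^\beta),\qquad0<\rho\le1 .
\]
\end{theorem}

The proof has two parts. First, at most times the energy held in very small bubbles lies very near a set with few elements. Second, between two times at which this energy is the same, the small bubbles have released nothing, and a Caccioppoli inequality for the dissipation holds as if they were absent. Iterating this inequality gives a gain that outweighs the number of possible energies.

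Several tools are adapted from earlier work. The use of a Pohozaev identity on necks comes from the theory of harmonic maps \cite{Q,DT,LW1}, although no holomorphic Hopf differential is available here. We also use Widman's hole filling \cite{Wi}, finite dimensional reduction as in Simon \cite{Si}, and a semiconvexity inequality of the kind familiar from gradient flows \cite{AGS}. Counting near-critical values is an idea of Yomdin \cite{Y}. It lets us avoid the question of whether the set of bubble energies is discrete, which is difficult already for harmonic spheres in analytic targets \cite{Rup}. The qualitative Sard theorem has been applied to sums of energies of harmonic spheres in \cite{GP}.

\begin{remark}
The viscous coefficients enter the estimates only through \eqref{pos}, so the proof also covers the simplified system. If $k_1=k_2=k_3=a$, the bubbles are harmonic spheres and the masses in {\rm(iii)} lie in $8\pi a\,\mathbb N$. In that case the last assertion of {\rm(iv)} is the threshold found in \cite{LLW,HLW}. We do not compute $E_*$ for unequal constants, and we do not reach $q=2$ in {\rm(ii)}. Nor do we treat bounded domains, where the question of \cite{LW2} was first stated.
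\end{remark}

Section 2 contains the energy law and three elliptic lemmas. Section 3 deals with the decomposition into bubbles and with their energies. Theorem \ref{freq} is proved in Section 4 and Theorem \ref{main} in Section 5.

\section{Energy-dissipation law and elliptic estimates}

The constants $C,c>0$ depend only on the coefficients and on $E_0$, unless we say otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\la\cdot,\cdot\ra$ for the $L^2$ product. Smooth solutions are understood as in Theorem A(a). A map $n:\R^2\to\BS^2$ is \emph{admissible} if it is smooth, $\nabla n\in H^1$ and $E(n)\le E_0+1$.

\subsection{Structure of the system}
Let $\tau(n)=n\times(h\times n)=\Pi h$, where $\Pi=I-n\otimes n$. Write $W=\frac12G^{ij}(n)\partial_jn\cdot\partial_in$ with $G$ symmetric, and put $\cA^{ij}=\Pi G^{ij}\Pi+\delta^{ij}n\otimes n$. Since $n\cdot\nabla n=0$,
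\begin{equation}\label{tau}
\tau(n)=\dv(\cA(n)\nabla n)+Q(n)[\nabla n,\nabla n].
\end{equation}
Here $\cA$ and $Q$ are polynomial in $n$, and $\cA(n)$ is symmetric and uniformly positive definite on $\R^{3\times2}$. For two maps $n,m$ and $w=n-m$, this gives
\begin{equation}\label{diff}
\tau(n)-\tau(m)=\dv\big(\cA(n)\nabla w+O(|w||\nabla m|)\big)+O\big(|\nabla w|^2+|\nabla w||\nabla m|+|w||\nabla m|^2\big).
\end{equation}
Let $W_{p_j}=\partial W/\partial(\partial_jn)$. The tensor $\mathsf T_{ij}(n)=\partial_in\cdot W_{p_j}-W\delta_{ij}$ satisfies
\begin{equation}\label{T}
\operatorname{tr}\mathsf T=0,\qquad\partial_j\mathsf T_{ij}=\tau\cdot\partial_in .
\end{equation}

Put $X=(\nabla v,\tau(n))$ and $D(t)=\|X(t)\|$. After a change of the pressure, \eqref{EL} reads
\begin{equation}\label{sys}
\begin{gathered}
\varrho(v_t+v\cdot\nabla v)+\nabla\pi=\dv\mathsf S-(\nabla n)^T\tau,\qquad\dv v=0,\\
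n_t+v\cdot\nabla n=\mathsf N,\qquad(\mathsf S,\mathsf N)=\cM(n)X .
\end{gathered}
\end{equation}
Here $\mathsf S$ is the trace-free part of the horizontal viscous stress, and $\mathsf N=\gamma_1^{-1}(\tau-\gamma_2\Pi\mathbf D\cdot n)-\mathbf\Omega\cdot n$. The pointwise computation in the proof of \cite[Proposition 2.1]{WW} gives
\[
\cM(n)X\cdot X=\tfrac{\gamma}{1-\gamma}|\nabla v|^2+\gamma_1^{-1}|\tau|^2+\beta_1(nn:\mathbf D)^2+\beta_2|\mathbf D|^2+\beta_3|\mathbf D\cdot n|^2 ,
\]
and the last three terms have a nonnegative sum by \eqref{coef} and \cite[Remark 2.2]{WW}. So far $\cM(n)$ acts on pairs consisting of a trace-free matrix and a vector orthogonal to $n$. We extend it by the identity on the orthogonal complement. It is then smooth in $n$, and
\begin{equation}\label{pos}
\cM(n)Y\cdot Y\ge c|Y|^2\qquad\text{for all }Y\in\R^{2\times2}\times\R^3 .
\end{equation}
For smooth solutions,
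\begin{equation}\label{law}
\frac d{dt}\int e(v,n)\,dx=-\la\cM(n)X,X\ra,\qquad\text{so}\qquad\int D^2\,dt\le C .
\end{equation}
Ladyzhenskaya's inequality gives $\|v\|_4^2\le CD$. Hence
\begin{equation}\label{mom}
\varrho v_t+\nabla\pi=\dv F+f,\qquad\|F\|_2+\|f\|_1\le CD .
\end{equation}
For admissible $m$ we have $\|\nabla m\|_4^2+\|\tau(m)\|\le C\|\nabla^2m\|$. If $m$ does not depend on time and $n-m\in L^2$, then the identity $(\partial_t+v\cdot\nabla)(n-m)=\mathsf N-v\cdot\nabla m$ yields
\begin{equation}\label{trans}
\Big|\frac d{dt}\|n-m\|\Big|\le CD+C\big(D\|\nabla^2m\|\big)^{1/2}.
\end{equation}

\subsection{Elliptic estimates}

\begin{lemma}\label{eps}
There is $\epsilon_0>0$ such that, if $n$ is smooth and $\int_{B_{2r}}|\nabla n|^2\le\epsilon_0$, then
\[
r\|\nabla^2n\|_{L^2(B_r)}+r^{1/2}\|\nabla n\|_{L^4(B_r)}+\osc_{B_r}n\le C\big(\|\nabla n\|_{L^2(B_{2r})}+r\|\tau(n)\|_{L^2(B_{2r})}\big).
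\]
\end{lemma}

\begin{proof}
Differentiating \eqref{tau}, we get
\begin{equation}\label{dtau}
\dv(\cA(n)\nabla\partial_kn)=\dv f_k,\qquad|f_k|\le C(|\tau|+|\nabla n|^2).
\end{equation}
Test with $\eta^2\partial_kn$, where $\eta$ is a cut-off function. The quartic term is absorbed by means of
$\int\eta^2|\nabla n|^4\le C\epsilon_0\int(\eta^2|\nabla^2n|^2+|\nabla\eta|^2|\nabla n|^2)$. The other two bounds follow by Sobolev embedding.
\end{proof}

Letting $r\to\infty$ shows that $E_*\ge a\epsilon_0$.

\begin{lemma}\label{convex}
Let $m$ be admissible, $|n|=1$ and $w=n-m\in H^1$. Then
\[
E(n)\ge E(m)-\la\tau(m),w\ra+\tfrac a2\|\nabla w\|^2-C\|\nabla^2m\|^2\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Expand $W(n,\nabla n)$ first in the gradient and then in $n$. The result is at least
\[
W(m,\nabla m)+W_{p}\cdot\nabla w+W_n\cdot w+a|\nabla w|^2-C(|w||\nabla m||\nabla w|+|w|^2|\nabla m|^2),
\]
with the derivatives of $W$ taken at $(m,\nabla m)$. In the linear terms, the part of $w$ tangent to $\BS^2$ at $m$ contributes $-\la\tau(m),w\ra$ after integration. The normal part is $-\frac12|w|^2m$, and it contributes errors of the same form as above. Finally, $\int|w|^2|\nabla m|^2\le C\|\nabla^2m\|\|w\|\|\nabla w\|$, and Young's inequality applies.
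\end{proof}

The next lemma says that small bubbles have little effect on $\tau$ and on the Ericksen force, when these are tested against slowly varying functions.

\begin{lemma}\label{weak}
Let $n,m$ be admissible and $M\ge1$. Suppose that $\|\tau(n)\|\le M$, $\|\nabla^2m\|\le M$ and $\|n-m\|\le\delta\le c/M$. Then
\begin{align}
|\la\tau(n)-\tau(m),\varphi\ra|&\le CM\delta^{1/2}(\|\nabla\varphi\|+\|\varphi\|_\infty),\label{w1}\\
|\la\tau(n),\phi\cdot\nabla n\ra-\la\tau(m),\phi\cdot\nabla m\ra|&\le CM(\delta^{2/3}\|\nabla\phi\|_\infty+\delta^{1/3}\|\nabla\phi\|_4)\label{w2}
\end{align}
for $\varphi\in H^1\cap L^\infty$ and bounded Lipschitz vector fields $\phi$.
\end{lemma}

\begin{proof}
Let $w=n-m$, fix a small $\epsilon>0$, and let $r=C\delta/\epsilon$. On any disc of radius $r$, the mean of $|w|$ is at most $\epsilon/3$, and $\osc m\le C(rM)^{1/2}\le\epsilon/3$. If $|w(x)|>\epsilon$, it follows that $\osc_{B_r(x)}n>\epsilon/3$, so $B_{2r}(x)$ carries a definite amount of energy by Lemma \ref{eps}. Hence $\{|w|>\epsilon\}$ is covered by at most $C$ discs $B_{C\delta}(y_i)$.

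For $\rho\ge C\delta$ let $\Omega_\rho=\R^2\setminus\bigcup B_{2\rho}(y_i)$. Take $\chi$ equal to $1$ on $\Omega_\rho$ and to $0$ on $\bigcup B_\rho(y_i)$, with $|\nabla\chi|\le C/\rho$, and test \eqref{diff} with $\chi^2w$. The term $|w||\nabla w|^2$ is absorbed because $\epsilon$ is small. Since $|w|\le2$, we have $\int|w|^2|\nabla m|^2\le\|w\|_4^2\|\nabla m\|_4^2\le CM\delta$. Therefore
\begin{equation}\label{cacc}
\int_{\Omega_\rho}\big(|\nabla w|^2+|w|^2|\nabla m|^2\big)\le C(\delta^2\rho^{-2}+M\delta).
\end{equation}

To prove \eqref{w1}, take $\rho=\delta^{1/2}$. Let $\chi'$ be supported in $\Omega_\rho$ and equal to $1$ on $\Omega_{2\rho}$, with $\|\nabla\chi'\|\le C$. The function $(1-\chi')\varphi$ contributes at most $CM\rho\|\varphi\|_\infty$. By \eqref{diff} and \eqref{cacc}, the function $\chi'\varphi$ contributes at most $C(M\delta)^{1/2}(\|\nabla\varphi\|+\|\varphi\|_\infty)$.

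To prove \eqref{w2}, take $\rho=\delta^{2/3}$. Cover $\R^2\setminus\Omega_\rho$ by at most $C$ discs of radius at most $C\rho$ whose doubles are disjoint. Modify $\phi$ in the doubles to obtain $\phi'$, constant on each disc, with $|\phi-\phi'|\le C\rho\|\nabla\phi\|_\infty$ and $|\nabla\phi'|\le C\|\nabla\phi\|_\infty$. By \eqref{T}, the left side of \eqref{w2} is at most
\[
CM\rho\|\nabla\phi\|_\infty+C\int_{\Omega_\rho}\big(|\nabla w|^2+(|\nabla w|+|w||\nabla m|)|\nabla m|\big)|\nabla\phi'| .
\]
Now use \eqref{cacc} and $\|\nabla\phi'\|_4\le\|\nabla\phi\|_4+C\rho^{1/2}\|\nabla\phi\|_\infty$.
\end{proof}

\section{Bubble decomposition and almost critical values}

\subsection{Neck estimates}
Let $A_r=\{r<|x|<2r\}$.

\begin{lemma}\label{neck}
There are $\alpha\in[\frac32,2)$ and $\epsilon_1\in(0,\epsilon_0]$ with the following property. Let $n$ be admissible, $0<\lambda\le2^{-20}R$ and $R\|\tau(n)\|\le1$. Suppose that $\int_{B_{|x|/8}(x)}|\nabla n|^2\le\epsilon_1$ whenever $\lambda\le|x|\le R$. Put $\varpi(r)=(r/R)^\alpha+(\lambda/r)^\alpha$. Then, for $\lambda\le r\le R/2$,
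\begin{equation}\label{n1}
\|\nabla n\|_{L^2(A_r)}+r\|\nabla^2n\|_{L^2(A_r)}+r^{1/2}\|\nabla n\|_{L^4(A_r)}+\osc_{A_r}n\le C\varpi(r)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{n2}
\int_{\lambda^{1/4}R^{3/4}<|x|<R/4}\big(|\nabla^2n|^2+|\nabla n|^4\big)\le CR^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
\step1 We prove \eqref{n1} for any fixed $\alpha\in[\frac32,2)$. By Lemma \ref{eps} it is enough to show that $\Phi(r):=\int_{A_r}|\nabla n|^2\le C\varpi(r)$ for all $r>0$.

Suppose not. Then there is a sequence of maps with $\epsilon_1\to0$ and $\Gamma:=\sup\Phi/\varpi\to\infty$. Rescale each of them so that $\Phi(1)\ge\Gamma\varpi(1)/2$. Then $\varpi(1)\to0$, so $\lambda\to0$, $R\to\infty$ and $\Phi(1)\to0$. Also
\[
\Phi(r)\le2\Phi(1)\max\{r^\alpha,r^{-\alpha}\},\qquad\|\tau\|^2\le R^{-2}\le\varpi(1)=o(\Phi(1)).
\]
By Lemma \ref{eps}, along a subsequence $n$ tends to a constant $n_*$ locally uniformly on $\R^2\setminus\{0\}$. After subtraction of constants, $n/\Phi(1)^{1/2}$ tends in $H^1_{\rm loc}(\R^2\setminus\{0\})$ to a map $w$ with
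\[
Lw:=\dv(\cA(n_*)\nabla w)=0,\qquad n_*\cdot\nabla w=0,\qquad\int_{A_1}|\nabla w|^2=1 .
\]
Interior estimates give $|x||\nabla w|\le C\max\{|x|^{\alpha/2},|x|^{-\alpha/2}\}$. Thus $\nabla w$ is integrable near the origin, and $Lw=c_0\delta_0$ on $\R^2$ for some vector $c_0$. It follows that $L(x\cdot\nabla w)=(x\cdot\nabla+2)Lw=0$ on all of $\R^2$. Since $x\cdot\nabla w$ grows sublinearly, it is a constant vector $b_0$. So $w(rx)=w(x)+b_0\log r$.

Let $\nu$ be the outer normal, and put
\[
I_1=\int_{\partial B_1}W(n_*,\nabla w),\qquad I_2=\int_{\partial B_1}b_0\cdot(\cA(n_*)\nabla w)\nu .
\]
Testing $Lw=0$ with $w$ on $A_1$ gives $I_2=2I_1$. On the other hand, \eqref{T} gives
\[
\int_{\partial B_r}x_i\mathsf T_{ij}\nu_j=\int_{B_r}\tau\cdot(x\cdot\nabla n).
\]
Because $\alpha<2$, we have $\int_{B_2}|x|^2|\nabla n|^2\le C\Phi(1)$. So the right side is $o(\Phi(1))$ for $1<r<2$. Integrating in $r$ and passing to the limit, we get $I_2=I_1$. Hence $I_1=0$ and $\nabla w=0$, a contradiction.

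\step2 We choose $\alpha$ and prove \eqref{n2}. Let $R=1$. For $r\ge\sqrt\lambda$ we have $\varpi(r)\le2r^\alpha$. So \eqref{n1} gives the bound on $|\nabla n|^4$, as well as
\[
H(r):=\int_{r<|x|<1/4}|\nabla^2n|^2\le C_\alpha r^{\alpha-2}.
\]
Let $\sqrt\lambda\le r\le1/8$, and let $\mathsf a_k$ be the mean of $\partial_kn$ on $A_r$. Test \eqref{dtau} with $\eta_0(\mathsf a_k+\eta(\partial_kn-\mathsf a_k))$. Here $\eta$ vanishes on $B_r$ and equals $1$ outside $B_{2r}$, while $\eta_0$ equals $1$ on $B_{1/4}$ and vanishes outside $B_{1/2}$. The test function is constant on $B_r$. By Poincar\'e's inequality on $A_r$,
\[
H(2r)\le C_1(H(r)-H(2r))+C_\alpha ,
\]
where $C_1$ depends only on $W$. Thus $H(2r)\le2^{-\kappa}H(r)+C_\alpha$, with $\kappa>0$ independent of $\alpha$. Iteration from $r=\sqrt\lambda$ gives $H(\lambda^{1/4})\le C_\alpha(\lambda^{\kappa/4+(\alpha-2)/2}+1)$. It remains to fix $\alpha\ge2-\kappa/2$.
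\end{proof}

\subsection{Decomposition}

Let $n$ be admissible. We select discs $B_{\lambda_i}(x_i)$ one after another. Each is disjoint from the earlier ones, satisfies $\int_{B_{\lambda_i}(x_i)}|\nabla n|^2\ge\epsilon_1$, and has at most twice the infimal radius of such discs. The selection stops after at most $C$ steps. Any disc $B_r(x)$ with $\int_{B_r(x)}|\nabla n|^2\ge\epsilon_1$ meets a selected disc with $\lambda_i\le2r$. Hence
\begin{equation}\label{core}
\int_{B_r(x)}|\nabla n|^2<\epsilon_1\qquad\text{if}\quad5r<d(x):=\min_i(|x-x_i|+\lambda_i).
\end{equation}
Let $\mathcal L(n)$ be the set consisting of $1$, the radii $\lambda_i$, and the distances $|x_i-x_j|$, $i\ne j$.

We identify $\R^2\cup\{\infty\}$ with the round sphere $\Sigma$ by stereographic projection. Since $W$ is quadratic in the gradient, $E$ becomes an integral over $\Sigma$ of a uniformly positive quadratic form in $\nabla u$. Its coefficients are bounded and measurable in the point of $\Sigma$, and polynomial in $u$. Formulas \eqref{tau} and \eqref{diff} hold on $\Sigma$, with coefficients of this type, for $\hat\tau=\frac14(1+|x|^2)^2\tau$.

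Let $\cU(\Lambda,\eta)$ be the set of admissible maps $u$ that are constant near $\infty$ and satisfy
\[
\|\nabla u\|_{L^4(\Sigma)}\le\Lambda,\qquad\|\hat\tau(u)\|_{L^{4/3}(\Sigma)}\le\eta .
\]
These two norms are comparable to the norms of $(1+|x|)\nabla u$ in $L^4(\R^2)$ and of $(1+|x|)\tau(u)$ in $L^{4/3}(\R^2)$.

\begin{proposition}\label{dec}
Let $\Lambda$ be sufficiently large and $0<\delta\le\Lambda^{-10}$. Let $n$ be admissible, with $E(n)\le E_0$ and $\|\tau(n)\|\le\Lambda$. Suppose that no ratio of two elements of $\mathcal L(n)$ lies in $(\Lambda,\delta^{-10})$. Then there are an admissible map $m$, and at most $C$ points $y_j$ and maps $u_j\in\cU(\Lambda^2,\delta^{1/10})$, such that
\[
\|\nabla^2m\|\le C\Lambda,\qquad\|n-m\|\le C\delta,
\]
and, for bounded Lipschitz $\varphi$,
\begin{equation}\label{split}
\Big|\int\varphi\big(W(n,\nabla n)-W(m,\nabla m)\big)-\sum_j\varphi(y_j)E(u_j)\Big|\le C\delta\|\varphi\|_{W^{1,\infty}} .
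\end{equation}
\end{proposition}

\begin{proof}
\step1 \emph{Necks.} Having ratio in $[\Lambda^{-1},\Lambda]$ is an equivalence relation on $\mathcal L(n)$. Let $1=\ell_0>\ell_1>\dots>\ell_s$ represent the class of $1$ and all classes below it. Then $\ell_{k+1}\le\delta^{10}\ell_k$.

Let $k<s$. Any two centers $x_i$ are at distance at most $\Lambda\ell_{k+1}$ or at least $\ell_k/\Lambda$. This divides the centers into groups. Let $\mathcal P_k$ contain one center from each group. For $y\in\mathcal P_k$ and $4\Lambda\ell_{k+1}\le|x-y|\le\ell_k/(4\Lambda)$ we have $d(x)\ge\frac34|x-y|$. By \eqref{core}, Lemma \ref{neck} applies around $y$ with $\lambda=4\Lambda\ell_{k+1}$ and $R=\ell_k/(4\Lambda)$. Summing \eqref{n1} over dyadic annuli, we find
\begin{equation}\label{mid}
\int_{\ell_{k+1}/\delta<|x-y|<2\delta\ell_k}|\nabla n|^2\le C(\Lambda\delta)^{3/2}\le C\delta .
\end{equation}

\step2 \emph{Removal of the smaller scales.} Let $\rho=\delta\ell_k$, so that $\rho\ge\lambda^{1/4}R^{3/4}$. For $y\in\mathcal P_k$, let $l$ be the affine map whose value and gradient have the same means on $y+A_\rho$ as those of $n$. In $B_{2\rho}(y)$, replace $n$ by the projection to $\BS^2$ of $l+\chi(n-l)$. Here $\chi$ vanishes on $B_\rho(y)$ and equals $1$ near $\partial B_{2\rho}(y)$. The projection is defined, by \eqref{n1}. Call the resulting map $m_k$, and put $m_s=n$.

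By Poincar\'e's inequality, the energy of $m_k$ in $B_{2\rho}(y)$ is at most $C\delta$. By the same inequality and \eqref{n2}, $\|\nabla^2m_k\|_{L^2(B_{R/4}(y))}\le C/R$. Outside the discs $B_{R/4}(y)$ we have $d\ge R/8$. There we apply Lemma \ref{eps} on a cover by discs of radius $cR$ with bounded overlap. For $k=s$ we have $d\ge\ell_s/\Lambda$ everywhere, and we argue in the same way. Thus
\begin{equation}\label{mk}
\|\nabla m_k\|_4^2\le C\|\nabla^2m_k\|\le C\Lambda/\ell_k,\qquad0\le k\le s .
\end{equation}
We take $m=m_0$. It differs from $n$ only on at most $C$ discs of radius $2\delta$.

\step3 \emph{The maps $u_j$.} For $1\le k\le s$ and $y\in\mathcal P_{k-1}$, consider $\tilde u(x)=m_k(y+\ell_kx)$. Let $u=\tilde u$ on $B_{1/\delta}$. On $A_{1/\delta}$, interpolate between $\tilde u$ and its mean there, and project to $\BS^2$. Extend $u$ by a constant outside $B_{2/\delta}$.

The maps $m_k$ and $m_{k-1}$ agree outside the discs $B_{2\delta\ell_{k-1}}(y)$, $y\in\mathcal P_{k-1}$. In such a disc, $m_{k-1}$ has energy $O(\delta)$, and $m_k$ has energy $E(u)+O(\delta)$ by \eqref{mid}. Summing over $k$ and $y$ gives \eqref{split}, and shows that all the new maps are admissible.

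It remains to estimate $u$. By \eqref{mk}, $\int_{B_{4\Lambda}}(1+|x|)^4|\nabla u|^4\le C\Lambda^6$. For $4\Lambda\le r\le1/\delta$, \eqref{n1} gives $r^4\int_{A_r}|\nabla u|^4\le Cr^2(\Lambda/r)^3$, which is summable over dyadic $r$. Hence $\|\nabla u\|_{L^4(\Sigma)}\le C\Lambda^{3/2}\le\Lambda^2$.

The $L^{4/3}$ norm of $(1+|x|)\tau(u)$ has three parts.
\begin{itemize}
\item Where $u$ is a rescaling of $n$, it is at most $C\delta^{-3/2}\ell_k\Lambda\le C\delta^8$.
\item On the discs modified in Step 2, which now have radius $2\delta$ and lie in $B_{2\Lambda}$, it is at most $C\Lambda^2\delta^{1/2}$ by \eqref{mk}.
\item On $A_{1/\delta}$ it is at most $C\delta^{-1/2}(\Lambda\delta)^{3/4}$ by \eqref{n1}.
\end{itemize}
The sum is less than $\delta^{1/10}$ when $\Lambda$ is large.
\end{proof}

\subsection{Almost critical values}

We need a Sard type estimate with explicit dependence on the dimension.

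\begin{lemma}\label{sard}
Let $g$ be holomorphic on $\{|z|_\infty<4\}\subset\mathbb C^d$, with $|\nabla g|_\infty\le1$, and let $N\ge10$ be an integer. There is a set $\cV$ of at most $N^d$ complex numbers such that $\dist(g(z),\cV)\le12d\,2^{-N}$ whenever $|z|_\infty\le1$ and $|\nabla g(z)|_\infty\le2^{-N}$.
\end{lemma}

\begin{proof}
Let $G=g+\frac2{N+1}\sum_k(z_k/2)^{N+1}$, so that $\partial_kG=\partial_kg+(z_k/2)^N$. On $\{|z|_\infty=3\}$ we have $|\nabla G|_\infty>1$, and this remains true when $g$ is replaced by $tg$, $0\le t\le1$. So $\nabla G$ is a proper holomorphic map of degree $N^d$ from $\{|z|_\infty<3,\ |\nabla G|_\infty<1\}$ to the unit polydisc. Such a map is open, and it is an unbranched covering over the complement of a proper analytic subset $Z$; see \cite[Section 15.1]{Ru}. Fix $\xi_*\notin Z$ with $|\xi_*|_\infty<2^{-N}$. Let $\cV$ be the set of values of $G(z)-\xi_*\cdot z$ at the $N^d$ preimages of $\xi_*$.

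Let $z$ be as in the statement and $\xi=\nabla G(z)$. Then $|\xi|_\infty\le2^{1-N}$. Suppose first that the segment from $\xi$ to $\xi_*$ avoids $Z$, and lift it to a path starting at $z$. Along the path, $d(G-\xi\cdot z)=-z\cdot d\xi$. Hence $\dist(G(z)-\xi\cdot z,\cV)\le9d\,2^{-N}$. Since $Z$ has real codimension at least two, the segment avoids $Z$ for almost every $\xi$. By openness and continuity, the bound therefore holds for every $z$ in question. Finally, $|G(z)-\xi\cdot z-g(z)|\le3d\,2^{-N}$.
\end{proof}

\begin{proposition}\label{values}
For every sufficiently large integer $K$ there is a set of at most $e^{K^3}$ real numbers such that the energy of every $u\in\cU(e^{2K},e^{-K^{20}})$ is within $e^{-K^{19}}$ of this set.
\end{proposition}

\begin{proof}
All norms in this proof are taken on $\Sigma$, and $\eta=e^{-K^{20}}$. We use Meyers' theorem \cite{Me}, whose proof applies to systems. For bounded measurable, uniformly positive definite coefficients $\cA$, there is $p\in(2,3)$, depending only on the ellipticity bounds, such that $1-\dv(\cA\nabla\cdot)$ is an isomorphism from $W^{1,p}$ to $W^{-1,p}$ with uniform bounds. The corresponding estimate holds for the Dirichlet problem on discs. Put $p_*=2p/(p+2)$. Then $L^{p_*}\subset W^{-1,p}$ and $p_*<\min\{p/2,4/3\}$.

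\step1 \emph{An adapted partition.} Apply the estimate on a small disc to $\chi(u-\bar u)$, where $\chi$ is a cut-off function and $\bar u$ is the mean of $u$. The quadratic term in \eqref{tau} satisfies $\|\chi|\nabla u|^2\|_{p_*}\le\|\nabla u\|_{L^2(B_{2r})}\|\chi\nabla u\|_p$. It is absorbed if $\|\nabla u\|_{L^2(B_{2r})}$ is small, and in that case
\begin{equation}\label{mey}
r^{1-2/p}\|\nabla u\|_{L^p(B_r)}\le C(\|\nabla u\|_{L^2(B_{2r})}+\eta).
\end{equation}

Fix a small $\epsilon>0$. Give $\Sigma$ the dyadic squares obtained by radial projection from the faces of a cube. Starting with the six faces, subdivide a square $Q$ of side $r$ whenever $r^{1-2/p}\|\nabla u\|_{L^p(Q)}>\epsilon$. By \eqref{mey} and the energy bound, at most $C_\epsilon$ squares are subdivided in each generation. By the $L^4$ bound, the process ends after $C_\epsilon K$ generations. So the final partition has at most $C_\epsilon K$ squares, and there are at most $C_\epsilon^K$ possible partitions.

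On each final square, $\osc_Qu\le C\epsilon$. Let $l_1,\dots,l_d$, with $d\le C_\epsilon K$, be the functionals giving the means of the three components of a map on the final squares. The H\"older and Sobolev-Poincar\'e inequalities on each square give, for real $w\in H^1$,
\begin{equation}\label{form}
\|w\|^2+\epsilon^{-2}\int|\nabla u|^2|w|^2\le C\Big(\|\nabla w\|^2+\sum_kl_k(w)^2\Big),
\end{equation}
with $C$ independent of $\epsilon$. From now on $\epsilon$ is fixed, and constants may depend on it. Note that $\|l_k\|_{W^{-1,p}}\le e^{CK}$.

\step2 \emph{Reduction to small balls.} Suppose that $u,u'$ belong to the class and $w=u'-u$ is small in $L^\infty$. Testing \eqref{diff} with $w$ gives
\begin{equation}\label{stab}
\|\nabla w\|^2\le C\int|\nabla u|^2|w|^2+C\|\hat\tau(u)-\hat\tau(u')\|_{4/3}.
\end{equation}
Divide the class into at most $e^{CK^{5/2}}$ families. Within a family, the partition is the same, and each $l_k$ varies by at most $e^{-K^{3/2}}$. For $u,u'$ in one family we have $\|w\|_\infty\le C\epsilon$. Then \eqref{form} and \eqref{stab} give $\|w\|_{H^1}\le CKe^{-K^{3/2}}$. Interpolating with the $W^{1,4}$ bound, we obtain
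\begin{equation}\label{net}
\|u'-u\|_{W^{1,p}}\le e^{-cK^{3/2}}.
\end{equation}
We now fix a family and a member $u$ of it.

\step3 \emph{Reduction to dimension $d$.} For $\R^3$-valued $U$ uniformly close to $u$, let
\[
f(U)=E(U/|U|)+\int|\nabla|U||^2=\int\mathcal G(\cdot,U)[\nabla U,\nabla U].
\]
The form $\mathcal G$ is uniformly positive definite for $|U|=1$. With $|U|=(U\cdot U)^{1/2}$, it extends to a bounded holomorphic function of $U$ in a complex neighborhood of $\BS^2$. So $f$ is holomorphic on a ball of radius $c$ about $u$ in the complex space $W^{1,p}$, and $f'$ maps this ball into $W^{-1,p}$ with norm at most $e^{CK}$. For $\BS^2$-valued $u'$ we have $f(u')=E(u')$ and $f'(u')=-\hat\tau(u')$.

Define
\[
\Psi(w)=f'(u+w)+\sum_kl_k(w)l_k,\qquad\mathcal H=\Psi'(0).
\]
For real $w$ we have $f''(u)[w,w]\ge c\|\nabla w\|^2-C\int|\nabla u|^2|w|^2$. By \eqref{form} and the smallness of $\epsilon$, $\mathcal H$ is coercive on $H^1$. Moreover $\mathcal H=1-2\dv(\mathcal G(\cdot,u)\nabla\cdot)+\mathcal K$, where $\mathcal K:W^{1,p}\to W^{-1,p}$ is compact and
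\[
\|\mathcal Kw\|_{W^{-1,p}}\le e^{CK}(\|w\|_\infty+\|\nabla w\|).
\]
Now $\|w\|_{H^1}\le C\|\mathcal Hw\|_{W^{-1,p}}$, and $\|w\|_\infty$ interpolates between $\|w\|_{W^{1,p}}$ and $\|w\|$. Together with Meyers' estimate, this gives $\|w\|_{W^{1,p}}\le e^{CK}\|\mathcal Hw\|_{W^{-1,p}}$. By the Fredholm alternative, $\mathcal H$ is invertible.

Cauchy's estimates give $\|\Psi''\|\le e^{CK}$ on a smaller ball, and $\|\Psi(0)\|\le C\eta$. By the inverse function theorem, $\Psi$ is injective on a ball of radius $e^{-C_1K}$ about $0$. Its inverse is holomorphic on a ball of radius $e^{-C_2K}$ about $0$, with Lipschitz constant at most $e^{CK}$. Let $\rho=e^{-C_3K}$ with $C_3$ large. For $z\in\mathbb C^d$ with $|z|_\infty<4\rho$, set
\[
w(z)=\Psi^{-1}\Big(\sum_kz_kl_k\Big),\qquad g(z)=f(u+w(z))+\frac12\sum_k\big(l_k(w(z))-z_k\big)^2 .
\]
The equation for $w(z)$ implies $\partial_kg=z_k-l_k(w(z))$. In particular, $|\nabla g|_\infty\le1$.

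Let $u'=u+w'$ belong to the family, and put $z_k=l_k(w')$. Then $|z|_\infty<\rho$, and $\Psi(w')=\sum z_kl_k+O(\eta)$. By \eqref{net}, $\|w'-w(z)\|_{W^{1,p}}\le e^{CK}\eta$. Therefore
\[
|\nabla g(z)|_\infty+|g(z)-E(u')|\le e^{CK}\eta .
\]
Apply Lemma \ref{sard} to $g(\rho\,\cdot)$ with $N=3K^{19}$, and take real parts. The energies in the family are within $e^{-K^{19}}$ of a set of at most $e^{CK\log K}$ numbers. The union of these sets over all families has fewer than $e^{K^3}$ elements.
\end{proof}

We write $\varepsilon_M=\exp(-\log^3M)$.

\begin{corollary}\label{static}
There is $J$, depending only on $E_0$ and the coefficients, with the following property. For every large integer $K_0$ there are even integers $M_0,\dots,M_J\in[e^{K_0},\exp(K_0^C)]$ and sets $\cV_i\subset\R$ with $\#\cV_i\le M_i$, such that for every admissible $n$ with $E(n)\le E_0$ and $\|\tau(n)\|\le e^{K_0}$ there are an index $i$ and an admissible $m$ satisfying
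\[
\|\nabla^2m\|\le M_i,\qquad\|n-m\|\le\varepsilon_{M_i},\qquad\dist(E(n)-E(m),\cV_i)\le\varepsilon_{M_i}.
\]
\end{corollary}

\begin{proof}
Let $J$ bound the number of ratios of elements of $\mathcal L(n)$. Put $K_{i+1}=K_i^{21}$ and $M_i=2\lceil e^{K_i^4}\rceil$. For some $i\le J$, no ratio lies in $(e^{K_i},e^{K_{i+1}})$. Apply Proposition \ref{dec} with $\Lambda=e^{K_i}$, $\delta=e^{-K_{i+1}/10}$ and $\varphi=1$. The maps $u_j$ belong to the class in Proposition \ref{values} with $K=K_i$. Let $\cV_i$ consist of all sums of at most $C$ of the numbers given there. Then $\#\cV_i\le e^{CK_i^3}\le M_i$, and all errors are at most $Ce^{-K_i^{19}}\le\varepsilon_{M_i}$.
\end{proof}

\section{A priori estimate of the dissipation}

In this section $(v,n)$ is a smooth solution on $[0,1]$ with energy at most $E_0$, and
\[
F_\rho(t)=\|(1-P_\rho)X(t)\|^2 .
\]
We use Bernstein's inequalities freely.

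\begin{lemma}\label{dyn}
Let $M$ be a large even integer, $\varepsilon=\varepsilon_M$, $\cT\subset[0,1]$ and $\bar E\in\R$. Suppose that for each $t\in\cT$:

{\rm(a)} $\int_JD^2\le M^2|J|$ for every interval $J\subset[0,1]$ containing $t$;

{\rm(b)} there is an admissible map $m_t$ with
\[
\|\nabla^2m_t\|\le M,\qquad\|n(t)-m_t\|\le\varepsilon,\qquad|E(n(t))-E(m_t)-\bar E|\le\varepsilon .
\]
Then $\cT$ is contained in a finite union $\cT'$ of intervals with $\int_{\cT'}F_\varepsilon^{1/2}\,dt\le CM^{-3}$.
\end{lemma}

\begin{proof}
Let $\theta=M^{-20}$. We work at scales $r$ with $\varepsilon^{1/10}\le r\le M^{-C_0}$, and put $r_+=r/\theta$ and $r_-=\theta r$. The exponents in factors $M^C$ below do not depend on $C_0$. So by taking $C_0$ large we may assume $M^Cr^{1/6}\le M^{-6}$ wherever such a term occurs.

\step1 \emph{Weak continuity in time.} Let $t_0\in\cT$, $m=m_{t_0}$ and $X_0=(\nabla v(t_0),\tau(m))$. By (a) we have $D(t_0)\le M$, so $\|X_0\|\le CM$. Let $J\ni t_0$ be an interval of length $\ell^2$, where $\ell=r$ or $\ell=\theta^2r$. For $t\in J$,
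\begin{equation}\label{close}
\|n(t)-m\|\le CM\ell^2,\qquad\|v(t)-v(t_0)\|\le C\ell(M+D(t)).
\end{equation}
The first bound follows from \eqref{trans}. For the second, use $\|P_\ell v_t\|\le CD/\ell$, which follows from \eqref{mom}, together with $\|(1-P_\ell)v\|\le\ell D$. Condition (a) also gives
\begin{equation}\label{spike}
\int_{J\cap\{D>M^{10}\}}D\,dt\le M^{-8}|J| .
\end{equation}

Define
\[
\|Y\|_{*,\rho}=\sup\{\la Y,\varphi\ra:\ \|\varphi\|+\rho\|\nabla\varphi\|+\rho\|\varphi\|_\infty\le1\}.
\]
Then $\|P_\rho Y\|\le C\|Y\|_{*,\rho}$. When $D(t)\le M^{10}$, we apply \eqref{w1} with $M^{10}$ in place of $M$, and use \eqref{close}. This gives $\|X(t)-X_0\|_{*,\ell/\theta}\le CM^{11}\theta$. At the other times the norm is at most $CD(t)$. Hence
\begin{equation}\label{wc}
\int_J\|X(t)-X_0\|_{*,\ell/\theta}\,dt\le CM^{-8}|J| .
\end{equation}

\step2 \emph{Comparison of two times.} Let $I$ be an interval of length $r^2$, and let $t_0<t_1$ belong to $I\cap\cT$. Put
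\[
\phi=P_{r_-}v(t_0),\qquad\psi=P_{r_-}\tau(m),\qquad Y=(\nabla\phi,\psi)=P_{r_-}X_0 .
\]
We claim that
\begin{equation}\label{two}
\int_{t_0}^{t_1}\la\cM(n)X,X-Y\ra\,dt\le CM^{-6}r^2 .
\end{equation}

The number $\bar E$ is the same at both times. So \eqref{law} and (b) give
\[
\int_{t_0}^{t_1}\la\cM(n)X,X\ra\le\frac\varrho2\big(\|v(t_0)\|^2-\|v(t_1)\|^2\big)+E(m)-E(m_{t_1})+2\varepsilon .
\]
For the kinetic energy,
\[
\|v(t_0)\|^2-\|v(t_1)\|^2\le2\la\phi,v(t_0)-v(t_1)\ra+\|v(t_0)-\phi\|^2,
\]
and the last term is at most $r_-^2M^2$. For the elastic energy, apply Lemma \ref{convex} with $w=m_{t_1}-m$. Here $\|w\|\le CMr^2$ and $|\la\tau(m)-\psi,w\ra|\le CMr_-\|\nabla w\|$. Thus
\[
E(m)-E(m_{t_1})\le\la\psi,n(t_1)-n(t_0)\ra+C(r_-^2M^2+M^4r^4+M\varepsilon).
\]
All the error terms so far are at most $CM^{-6}r^2$. Testing \eqref{sys} with $\phi$ and $\psi$, we get
\[
\varrho\la\phi,v(t_0)-v(t_1)\ra+\la\psi,n(t_1)-n(t_0)\ra=\int_{t_0}^{t_1}\big(\la\cM(n)X,Y\ra+\mathcal R\big)\,dt,
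\]
where $\mathcal R=\varrho\la v\cdot\nabla v,\phi\ra+\la\tau(n),\phi\cdot\nabla n\ra-\la\psi,v\cdot\nabla n\ra$. Since $\dv v=0$, we can write $\mathcal R=\mathcal R_1+\dots+\mathcal R_5$ with
\begin{gather*}
\mathcal R_1=\varrho\la v\cdot\nabla\phi,\phi-v\ra,\qquad\mathcal R_2=\la\tau(m)-\psi,\phi\cdot\nabla m\ra,\qquad\mathcal R_3=\la\psi,(\phi-v)\cdot\nabla m\ra,\\
\mathcal R_4=\la v\cdot\nabla\psi,n-m\ra,\qquad\mathcal R_5=\la\tau(n),\phi\cdot\nabla n\ra-\la\tau(m),\phi\cdot\nabla m\ra .
\end{gather*}
We have
\[
\|Y\|_4+r\|\nabla\psi\|_4\le M^Cr^{-1/2},\qquad\|Y\|_\infty\le M^Cr^{-1},\qquad\|\phi\|_\infty\le CM|\log r_-|^{1/2}\le M^2 .
\]
Also $\|v-\phi\|\le Cr(M+D)$ by \eqref{close}. H\"older's inequality now gives
\begin{align*}
|\mathcal R_1|+|\mathcal R_3|&\le C(\|v\|_4+\|\nabla m\|_4)\|Y\|_4\|v-\phi\|\le M^Cr^{1/2}(1+D^2),\\
|\mathcal R_2|&\le CMr_-\|\nabla(\phi\cdot\nabla m)\|\le M^Cr^{1/2},\\
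|\mathcal R_4|&\le\|v\|_4\|\nabla\psi\|_4\|n-m\|\le M^Cr^{1/2}(1+D).
\end{align*}
If $D\le M^{10}$, then $|\mathcal R_5|\le M^Cr^{1/6}$ by \eqref{w2} and \eqref{close}. Otherwise $|\mathcal R_5|\le CD\|\phi\|_\infty\le CM^2D$. By (a) and \eqref{spike}, $\int_I|\mathcal R|\le CM^{-6}r^2$. This proves \eqref{two}.

\step3 \emph{A Caccioppoli inequality.} Let $Y_+=P_{r_+}X_0$. By \eqref{pos} and \eqref{two},
\[
c\int_{t_0}^{t_1}\|X-Y\|^2\le CM^{-6}r^2+Cr^2\|Y-Y_+\|^2+\int_I|\la\cM(n)Y_+,X-Y\ra| .
\]
In the last term we replace $\cM(n)Y_+$ by $\varphi=\cM(m)Y_+$. Their difference has $L^2$ norm at most $C\|n-m\|\|Y_+\|_\infty\le CM^2r$, so the error is at most $CM^3r^3$. Furthermore,
\[
\|\varphi\|+r_+\|\nabla\varphi\|+r_+\|\varphi\|_\infty\le CM .
\]
By \eqref{wc} with $J=I$, we get $\int_I|\la\varphi,X-X_0\ra|\le CM^{-7}r^2$. Also $|\la\varphi,X_0-Y\ra|\le r_-\|\nabla\varphi\|\|X_0\|\le C\theta^2M^2$. So the last term is at most $CM^{-6}r^2$.

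Let $I'\ni t_0$ be an interval of length $(\theta^2r)^2$. Applying \eqref{wc} with $J=I'$, for which $\ell/\theta=r_-$, we find
\[
\|Y-Y_+\|\le\frac1{|I'|}\int_{I'}\|(P_{r_-}-P_{r_+})X\|\,dt+CM^{-8}.
\]
Now $\|(P_{r_-}-P_{r_+})X\|^2=F_{r_+}-F_{r_-}$ and $F_{r_-}\le\|X-Y\|^2$. We conclude that
\begin{equation}\label{hole}
\int_{t_0}^{t_1}F_{r_-}\,dt\le C|I|\Big(\frac1{|I'|}\int_{I'}(F_{r_+}-F_{r_-})\,dt+M^{-6}\Big).
\end{equation}

\step4 \emph{Iteration.} Divide $[0,1]$ into intervals of length $r^2$, where $r=\theta^{2j}$. For such an interval let
\[
\mathsf b(I)=\Big(|I|\int_IF_{r_+}\Big)^{1/2}.
\]
Its children $I'$, of the next generation, have length $(\theta^2r)^2$, and $\mathsf b(I')^2=|I'|\int_{I'}F_{r_-}$. We claim that
\begin{equation}\label{contr}
\sum_{I'\subset I,\ I'\cap\cT\ne\emptyset}\mathsf b(I')\le(1-c)\,\mathsf b(I)+CM^{-3}|I| .
\end{equation}

Fix a small $\kappa>0$. Suppose that at most nine tenths of the children meet $\cT$, or that $\int_I(F_{r_+}-F_{r_-})\ge\kappa\int_IF_{r_+}$. In either case \eqref{contr} follows from the Cauchy-Schwarz inequality.

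Otherwise, both the first and the last quarter of $I$ contain children that meet $\cT$ and have total length at least $|I|/10$. In the first quarter, one of these children satisfies
\[
\frac1{|I'|}\int_{I'}(F_{r_+}-F_{r_-})\le\frac{10\kappa}{|I|}\int_IF_{r_+}.
\]
Choose $t_0\in\cT$ in this child and $t_1\in\cT$ in the last quarter. By \eqref{hole} and Cauchy-Schwarz, the children in the middle half of $I$ contribute at most $C\kappa^{1/2}\mathsf b(I)+CM^{-3}|I|$. The remaining children contribute at most $2^{-1/2}\mathsf b(I)$. This proves \eqref{contr} when $\kappa$ is small enough.

Let $\mathsf b_j$ be the sum of $\mathsf b(I)$ over the intervals of generation $j$ that meet $\cT$. By \eqref{law}, $\mathsf b_j\le C$. By \eqref{contr}, $\mathsf b_{j+1}\le(1-c)\mathsf b_j+CM^{-3}$ as long as $\varepsilon^{1/10}\le\theta^{2j}\le M^{-C_0}$. After $C\log M$ steps we reach $\mathsf b_j\le CM^{-3}$. At that stage $\theta^{2j}\ge\exp(-C\log^2M)\ge\varepsilon^{1/10}$, so all the steps are allowed. Let $\cT'$ be the union of the intervals of this generation that meet $\cT$. Since $F_\varepsilon\le F_{r_+}$, we have $\int_{\cT'}F_\varepsilon^{1/2}\le\mathsf b_j$.
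\end{proof}

\begin{proof}[Proof of Theorem \ref{freq}]
Let $K_0$ be a large integer. Let $\mathcal B$ be the set of times at which the maximal function of $D^2\mathbf 1_{[0,1]}$ exceeds $e^{2K_0}$. By \eqref{law} and the weak maximal inequality, $|\mathcal B|\le Ce^{-2K_0}$. Hence $\int_{\mathcal B}D\le Ce^{-K_0}$.

At every other time, Corollary \ref{static} applies to $n(t)$. Sort these times according to the index $i$ and the element of $\cV_i$ that it provides. For each $i$ there are at most $M_i$ classes, and each satisfies the hypotheses of Lemma \ref{dyn} with $M=M_i$. Therefore, for $\rho\le\exp(-K_0^C)\le\min_i\varepsilon_{M_i}$,
\[
\int_0^1F_\rho^{1/2}\,dt\le Ce^{-K_0}+C\sum_{i\le J}M_i\cdot M_i^{-3}\le Ce^{-K_0}.
\]
For small $\rho$, take $K_0=\lfloor|\log\rho|^{1/C}\rfloor$. For the remaining $\rho$, use \eqref{law}.
\end{proof}

\begin{corollary}\label{vel}
A smooth solution on a bounded interval $I$, with energy at most $E_0$, satisfies $\|v\|_{L^q(I;L^\infty)}\le C_q|I|^{1/q-1/2}$ for $1\le q<2$.
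\end{corollary}

\begin{proof}
By parabolic scaling, which preserves the system and the energy, and by exhaustion, we may take $I=[0,1]$. Bernstein's inequality gives $\|v\|_\infty\le C+C\sum_{j\ge0}F_{2^{-j}}^{1/2}$. Interpolating between Theorem \ref{freq} and \eqref{law}, we get $\|F_{2^{-j}}^{1/2}\|_{L^q(0,1)}\le C\exp(-c_qj^\beta)$, which is summable in $j$.
\end{proof}

\section{The singular set}

\subsection{Local regularity estimates}
The higher order estimates of \cite{WW} require small energy in all discs of some radius. We need a local version; for equal Frank constants, compare \cite{HLW}. Let $U=(v,\nabla n)$.

\begin{lemma}\label{reg}
Let $(v,n)$ be a smooth solution on $[t_1,t_2]$, with $t_2-t_1\le1$ and energy at most $E_0+1$. Suppose that $\int_{t_1}^{t_2}\int_{B_{2R}}|\nabla^2n|^2\le\Gamma$. Then, for every $k$, $\sup_t\|U(t)\|_{H^k(B_R)}$ is bounded in terms of $k$, $R$, $\Gamma$ and $\|U(t_1)\|_{H^k(B_{2R})}$.
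\end{lemma}

\begin{proof}
Let $\Theta=\mathsf S-\mathsf T-\varrho v\otimes v$. By \eqref{tau}, \eqref{T} and \eqref{sys},
\[
\varrho v_t+\nabla\pi=\dv\Theta,\qquad(\Theta,n_t)=\cM(n)\big(\nabla v,\dv(\cA(n)\nabla n)\big)+\mathcal Q(n)[U,U],
\]
with $\mathcal Q$ smooth. We show by induction on $k$ that, on shrinking discs,
\[
U\in L^\infty_tH^k\cap L^2_tH^{k+1},\qquad\pi\in L^2_tH^k,
\]
with bounds as stated. For $k=0$, the bound on $U$ is given, and it implies $U\in L^4_{t,x}$ on $B_{2R}$. The tensor $\Theta$ lies in $L^2_tL^2(\R^2)+L^\infty_tL^1(\R^2)$ and in $L^2_tL^2(B_{2R})$. So $\pi=\Delta^{-1}\dv\dv\Theta$ lies in $L^2_{t,x}$ on smaller discs.

Let $k\ge1$. Let $\eta$ be a cut-off function supported in a disc $B$ on which the case $k-1$ holds. Norms without $\eta$ are taken on $B$. We write $\Xi$ for any function of time whose $L^1$ norm is already bounded. A prime denotes a spatial derivative of order $k$, and we sum over all such derivatives. Then
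\[
(\Theta',n_t')=\cM(n)Z+\mathcal R,\qquad Z=\big(\nabla v',\dv(\cA(n)\nabla n')\big).
\]
Here $|\mathcal R|$ is bounded by a sum of products $|\nabla^{j_1}U|\cdots|\nabla^{j_s}U|$ with $s\ge2$ and $\sum(j_i+1)=k+2$. We claim that
\begin{equation}\label{rem}
\|\eta\mathcal R\|^2\le C\|U\|_4^2\|\eta\nabla^kU\|_4^2+\Xi .
\end{equation}
This is clear for the product $|U||\nabla^kU|$. If $k=1$, the only other product is $|U|^3$, and we use
\[
\|\eta|U|^2\|_4\le C\|\nabla(\eta|U|^2)\|_{4/3}\le C(\|\eta\nabla U\|_4+\|U\|_4).
\]
If $k\ge2$, the other products lie in $L^2_{t,x}$. Indeed, $\nabla^{k-1}U\in L^4_{t,x}$, the lower derivatives lie in $L^\infty_tL^p$ for all $p<\infty$, and two factors of order $k-1$ occur only in $|\nabla U|^2$ with $k=2$.

The ellipticity of $\cA$ and the equation $\Delta\pi=\dv\dv\Theta$ give
\begin{gather*}
\|\eta\nabla^{k+1}U\|^2\le C\|\eta Z\|^2+C\|U\|_4^2\|\eta\nabla^kU\|_4^2+\Xi,\\
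\|\eta\pi'\|^2\le C\|\eta Z\|^2+C\|\eta\mathcal R\|^2+\Xi .
\end{gather*}
Let $y=\int\eta^2(\varrho|v'|^2+\cA(n)\nabla n'\cdot\nabla n')$, which is comparable to $\|\eta\nabla^kU\|^2$. Integration by parts gives
\[
\frac12\frac{dy}{dt}+\int\eta^2(\cM(n)Z+\mathcal R)\cdot Z\le C\int\eta|\nabla\eta||\nabla^kU|(|Z|+|\mathcal R|+|\pi'|)+C\int\eta^2|n_t||\nabla^kU|^2 .
\]
By \eqref{pos} and the bounds above,
\[
\frac{dy}{dt}+c\|\eta\nabla^{k+1}U\|^2\le C(\|U\|_4^2+\|n_t\|)\|\eta\nabla^kU\|_4^2+\Xi .
\]
By Ladyzhenskaya's inequality, the right side is at most $\frac c2\|\eta\nabla^{k+1}U\|^2+\Xi y+\Xi$. Gronwall's inequality gives the bounds on $U$, and the bound on $\pi$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $T=T_l$ with $1\le l\le L$. In Steps 1--3 all times lie in $(T_{l-1},T)$.

\step1 \emph{The velocity is continuous in $L^2$.} For $\varphi\in L^2$,
\[
\int_0^\infty\|e^{t\Delta}\varphi\|_\infty^2\,dt\le C\iint\frac{|\hat\varphi(\xi)||\hat\varphi(\zeta)|}{|\xi|^2+|\zeta|^2}\,d\xi\,d\zeta\le C\|\varphi\|^2,
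\]
by Schur's test with the weight $|\xi|^{-1}$. Also $\int_0^\infty\|\nabla e^{t\Delta}\varphi\|^2dt\le\|\varphi\|^2$. Test \eqref{mom} with $e^{(t-t')\Delta}\varphi$ for $s<t'<t$, where $\dv\varphi=0$. This gives
\[
\|v(t)-e^{(t-s)\Delta}v(s)\|\le C\Big(\int_s^TD^2\Big)^{1/2}.
\]
Hence $v(t)$ is Cauchy in $L^2$ as $t\uparrow T$. With Theorem A(a), we get $v\in C([0,\infty);L^2)$.

\step2 \emph{The energy measures converge.} By \eqref{sys},
\[
\partial_te+\cM(n)X\cdot X=\dv\mathsf J-v\cdot\nabla\pi,\qquad\mathsf J_j=W_{p_j}\cdot(\mathsf N-v\cdot\nabla n)+\mathsf S_{ij}v_i-\tfrac\varrho2|v|^2v_j ,
\]
and $\|\mathsf J\|_1\le C(D+\|v\|_\infty)$. Let $\varphi$ be smooth, with compactly supported gradient. The gradient part of $\varphi v$ is $\zeta=\nabla\Delta^{-1}(v\cdot\nabla\varphi)$, and
\[
\|\nabla\zeta\|+\|\zeta\|_\infty\le C\big(\|v\cdot\nabla\varphi\|_{4/3}+\|v\cdot\nabla\varphi\|_4\big).
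\]
By \eqref{mom}, $\la\nabla\pi,\varphi v\ra=\la\dv F+f,\zeta\ra$. Therefore
\[
\Big|\frac d{dt}\int\varphi e+\int\varphi\,\cM(n)X\cdot X\Big|\le C(\|\nabla\varphi\|_\infty+\|\nabla\varphi\|_4)(1+D^2+\|v\|_\infty).
\]
By Corollary \ref{vel}, the right side is integrable up to $T$. So $\int\varphi e$ has a limit as $t\uparrow T$. Taking $\varphi=1-\chi(x/R)$, with $\chi$ a cut-off function and $R\to\infty$, shows that no energy escapes to infinity. Together with Step 1, this proves that $W(n,\nabla n)(t)\,dx$ converges to a finite measure $\mu$ against bounded continuous functions.

\step3 \emph{Identification of $\mu$.} Since $D^2$ is integrable, there are $t_k\uparrow T$ with $r_kD(t_k)\le1$, where $r_k=\sqrt{T-t_k}$. Let $n_k(x)=n(r_kx,t_k)$, so that $\|\tau(n_k)\|\le1$. Pass to a subsequence along which the number of selected discs is constant and every ratio of the lengths in $\mathcal L(n_k)$ converges in $[0,\infty]$. Then Proposition \ref{dec} applies to $n_k$ with a fixed $\Lambda$ and some $\delta_k\to0$. Scaling back, we obtain $m_k$, $y_j^k$ and $u_j^k$ such that
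\[
\|\nabla^2m_k\|\le C\Lambda/r_k,\qquad\|n(t_k)-m_k\|=o(r_k),
\]
and such that the error in \eqref{split}, written for $n(t_k)$, tends to zero.

We have $\int_{t_k}^TD=o(r_k)$. So \eqref{trans} gives $\|n(T)-m_k\|=o(r_k)$. By Lemma \ref{convex},
\[
\tfrac a2\|\nabla(n(T)-m_k)\|^2\le E(n(T))-E(m_k)+o(1).
\]
By lower semicontinuity, $\liminf E(m_k)\ge E(n(T))$. Hence $m_k-n(T)\to0$ in $H^1$, and $W(m_k,\nabla m_k)\to W(n,\nabla n)(T)$ in $L^1$.

The maps $u_j^k$ are bounded in $W^{1,4}(\Sigma)$, and $\hat\tau(u_j^k)\to0$ in $L^{4/3}(\Sigma)$. Along a subsequence they converge uniformly to maps $\omega_j$. By \eqref{stab}, they also converge in $H^1(\Sigma)$. Each $\omega_j$ is a $W^{1,4}$ weak solution of $\tau(\omega_j)=0$. It is smooth in $\R^2$, by the $L^p$ and Schauder estimates applied to \eqref{tau}. So it is either a constant or a bubble. We may also assume that $y_j^k\to y_j\in\R^2\cup\{\infty\}$. Then \eqref{split}, with $\varphi\in C_0^\infty$, gives
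\[
\mu=W(n,\nabla n)(T)\,dx+\sum_{y_j\in\R^2}E(\omega_j)\,\delta_{y_j}.
\]
Let $\mathcal S$ consist of the points $(x,T)$, over all $T=T_l$, for which $x$ is an atom of $\mu$. This set is finite, and (iii) holds. It contains a point at each $T_l$, since otherwise Steps 1 and 2 would contradict Theorem A(b).

\step4 \emph{Regularity away from $\mathcal S$.} Let $(x,T)\notin\mathcal S$. For small $R$, and for $t<T$ close to $T$, we have $\int_{B_{4R}(x)}|\nabla n|^2\le\epsilon_0$. By Lemma \ref{eps} and \eqref{law}, $\nabla^2n$ is square integrable on $B_{2R}(x)$ up to time $T$. Lemma \ref{reg} then bounds all spatial derivatives on $B_R(x)$ up to time $T$. In particular, $(v,n)(T)$ is smooth on this disc.

The mollified data in Theorem A(c) are therefore bounded in every $H^k(B_{R/2}(x))$. Applying Lemma \ref{reg} to the approximating solutions bounds all spatial derivatives near $x$ for a short time after $T$. Since $(v,n)$ is continuous in time with values in $L^2_{\rm loc}$, interpolation proves (i).

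\step5 \emph{Counting.} The total energy is nonincreasing. By Step 1 and (iii), each point of $\mathcal S$ lowers it by at least $E_*$. Thus $L\le\#\mathcal S\le E_0/E_*$. The estimate in (ii) now follows by applying Corollary \ref{vel} between consecutive singular times.

Finally, suppose that $E_0\le E_*$ and $L\ge1$. By (iii), the energy is then constant on $(0,T_1)$. So $X=0$ there, which means that $v=0$ and $n$ is independent of time. This contradicts Theorem A(b), and (iv) follows. \qed

\end{document}
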